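\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}

\begin{document}
\title[Optimal convergence rate for probabilistic roadmaps]{Optimal convergence rate \\ for probabilistic roadmaps \\ in domains with obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Probabilistic roadmaps, Motion planning, Geodesics with obstacles, Convergence rates, First passage percolation}

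\begin{abstract}
We determine how fast a probabilistic roadmap on $n$ random samples approaches the shortest collision-free path in $\R^d$. Optimal paths touch the obstacles, so estimates based on clearance do not give the correct rate. For arbitrary $C^2$ obstacles, sampling density $f$ and connection radius $r_n\gg n^{-1/(2d-1)}$, we prove that the excess length satisfies, almost surely,
\[
n^{\frac{2}{2d-1}}(L_n-L)\longrightarrow \beta_d\min_\gamma\int_0^L|\ddot\gamma|^{\frac{2d}{2d-1}}f(\gamma)^{-\frac{2}{2d-1}}\,ds,
\]
where $\gamma$ ranges over the shortest paths and $\beta_d\in(0,\infty)$ depends only on the dimension. We also find the order of the error for smaller radii. For Lipschitz obstacles the optimal rate is $n^{-1/d}$.
\end{abstract}

\maketitle

\section{Introduction}

Finding a short collision-free path is a basic problem of robotics, and in high dimensions it is usually solved by sampling. The probabilistic roadmap \cite{KSLO} draws $n$ random configurations in $\R^d$, joins two of them if they are within distance $r_n$ and the segment between them is free, and searches the resulting graph. Karaman and Frazzoli \cite{KF} proved that the length $L_n$ of the path so obtained converges almost surely to the optimal length $L$ when $r_n$ is a large multiple of $(\log n/n)^{1/d}$. This is the algorithm PRM*. A large literature on asymptotically optimal planners has followed (see \cite{GS} and the references therein).

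The speed of convergence is much less understood. For fixed $\ep>0$, the probability that $L_n>(1+\ep)L$ was estimated in \cite[Theorem 4.6]{JSCP} without obstacles and in \cite{St} with obstacles; see also \cite{DMB}. For the error $L_n-L$ itself, obstacles cause a serious difficulty. An optimal path runs along them, and its chords are blocked. The known bounds therefore compare $L_n$ with the least length $L^{(\delta)}$ of a path with clearance $\delta$. Janson, Ichter and Pavone \cite[Theorem 2]{JIP} proved that
\[
L_n\le\Big(1+\frac{2D_n}{r_n-2D_n}\Big)L^{(\delta)}\qquad\text{if }2D_n<r_n<\delta,
\]
where $D_n$ is the dispersion of the sample. Related finite-sample guarantees are given in \cite{TSP,DSPH,PS}. For random samples $D_n$ is of order $(\log n/n)^{1/d}$, so if $L^{(\delta)}-L$ is of order $\delta$, the resulting rate is $(\log n/n)^{1/(2d)}$. The problem of using the curvature of the obstacles to pass from $L^{(\delta)}$ to the true optimum is raised in \cite[Remark 2]{JIP}. In manifold learning, where edges are not tested for collisions, graph distances are known to have error $O(D_n^{2/3})$, and $O(D_n)$ on manifolds isometric to convex domains; see \cite{BSLT,AL} and \cite[Section 1.1]{AC}. As far as we know, the true order of $L_n-L$ in the presence of obstacles has remained open, even for a disc in the plane.

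\medskip

In this paper we find this order and the exact leading term. Let $d\ge2$. Our standing assumptions are the following.
\begin{itemize}
\item[(A1)] The free space is $\ol\Omega$, where $\Omega\subset\R^d$ is a bounded connected open set of class $C^2$.
\item[(A2)] The points $X_1,X_2,\dots$ are independent, with a common density $f$ on $\ol\Omega$ that is continuous and positive. We write $\cX_n=\{X_1,\dots,X_n\}$.
\end{itemize}
Let $d_\Omega$ be the intrinsic distance of $\ol\Omega$. Fix distinct points $x,y\in\ol\Omega$, put $L=d_\Omega(x,y)$, and let $\cG$ be the set of shortest paths in $\ol\Omega$ from $x$ to $y$. Shortest paths are parametrized by arc length. They are of class $C^{1,1}$ by Lemma \ref{lem:geo}.

\begin{defn}
A path through a set $\cX$ is a polygonal path contained in $\ol\Omega$ whose vertices, apart from its two endpoints, belong to $\cX$. For $r\in(0,\infty]$, let $L_n(r)$ be the least length of a path through $\cX_n$ from $x$ to $y$ with all edges of length at most $r$. If there is no such path, $L_n(r)=\infty$.
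\end{defn}

Thus $L_n(r)$ is the cost returned by the roadmap with connection radius $r$. Set
\[
p=\frac{2d}{2d-1},\qquad q=\frac{2}{2d-1},\qquad I(\gamma)=\int_0^L|\ddot\gamma(s)|^{p}f(\gamma(s))^{-q}\,ds .
\]

\begin{thm}\label{thm:main}
There is a constant $\beta_d\in(0,\infty)$, depending only on $d$, with the following property. Assume {\rm(A1), (A2)} and $n^{1/(2d-1)}r_n\to\infty$, the value $r_n=\infty$ being allowed. Then, almost surely,
\[
\lim_{n\to\infty}n^{\frac{2}{2d-1}}\big(L_n(r_n)-L\big)=\beta_d\min_{\gamma\in\cG}I(\gamma),
\]
and every uniform limit point of the optimal roadmap paths, parametrized on $[0,L]$ with constant speed, minimizes $I$ over $\cG$. The limit is positive if and only if the segment $[x,y]$ is not contained in $\ol\Omega$.
\end{thm}

The obstacles need not be convex, the shortest path need not be unique, and nothing is assumed about its contact set or its conjugate points. The case $r_n=\infty$ gives a lower bound for every planner whose output is a path through $\cX_n$, including PRM* and the algorithm FMT* of \cite{JSCP}. It does not cover adaptive sampling or subsequent smoothing of the path. The constant $\beta_d$ is defined in \eqref{eq:beta}, and we do not know a closed formula for it. When $d=2$, the rate $n^{-2/3}$ and the power $4/3$ of the curvature agree with those in the formula of R\'enyi and Sulanke \cite{RS} for the perimeter of a random convex hull.

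The next result shows that $n^{-1/(2d-1)}$ is the smallest order of $r_n$ for which the optimal rate is attained.

\begin{thm}\label{thm:radius}
Assume {\rm(A1), (A2)} and $[x,y]\not\subset\ol\Omega$. There are $c,C,C_0>0$, depending only on $\Omega,f,x,y$, such that for every sequence $r_n\ge C_0(\log n/n)^{1/d}$, almost surely, for all large $n$,
\[
c\,\ep_n\le L_n(r_n)-L\le C\ep_n,\qquad \ep_n:=n^{-\frac2{2d-1}}+(nr_n^d)^{-\frac2{d-1}}.
\]
The lower bound holds for every sequence $r_n>0$.
\end{thm}

In particular, with the usual radius of PRM* the error decays no faster than $(\log n)^{-2/(d-1)}$. Corners of the obstacles change the optimal exponent.

\begin{thm}\label{thm:lip}
Let $\Omega$ be a bounded connected Lipschitz domain, and assume {\rm(A2)} and $r_n\ge5n^{-1/(2d)}$. Then $n^{1/d}(L_n(r_n)-L)$ is bounded in probability. For every $d\ge2$ there are such a domain and points $x,y$ for which $n^{1/d}(L_n(\infty)-L)$ is also bounded away from zero in probability.
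\end{thm}

The exponent in Theorem \ref{thm:main} has a simple heuristic explanation. A chord of length $\sigma$ becomes free after a lift of order $\sigma^2$, and the lift costs only $\sigma^3$ in length. At the same cost, a vertex may be placed anywhere in a tube of length $\sigma$ and width $\sigma^2$. Such a tube typically contains a sample when $n\sigma^{2d-1}\approx1$, and the total error is then of order $\sigma^2$.

To identify the constant, we rescale these tubes and obtain a variational problem in a half-space with Poisson points. We allow vertices outside the Poisson process at a fixed penalty, which makes the problem subadditive and gives exponential concentration. For the upper bound, the few penalized vertices are then removed with a small independent part of the sample. This is the sprinkling device of percolation theory. For the lower bound, we compare an arbitrary path with the shortest paths between its own nearby points, which avoids any nondegeneracy condition on $\cG$.

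Several tools come from earlier work. The lift by a quadratic bump, with cubic cost, is used for Lagrangian actions by Mitake and Ni \cite[Lemma 3.2]{MN}, and cubic chord--arc estimates appear in \cite{BSLT}. Paths in thin strips are used for random geometric graphs in \cite{DMPP}. Shear invariance of quadratic Poisson actions is exploited in \cite{BCK}, and penalized vertices appear in \cite[Section 4]{BD}.

\bigskip
\noindent\textbf{Notation.} We write $\ell=n^{-1/(2d-1)}$, so that $\ell^2=n^{-q}$. Positive constants $c,C$ depend only on $\Omega,f,x,y$. The symbols $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They may depend on all parameters that are fixed independently of $n$, and are uniform along the paths considered. Under (A1) we fix $b\in C^2(\R^d)$ with bounded first and second derivatives, positive in $\Omega$, negative outside $\ol\Omega$, and equal to the signed distance within distance $\ep_0$ of $\pl\Omega$. We put $K(\xi,v)=D^2b(\xi)v\cdot v$.

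We use two standard probabilistic facts. First, for fixed $\delta\in(0,1)$, the set $\cX_n$ can be coupled with Poisson processes of intensities $(1\mp\delta)nf$ so that it contains the first and is contained in the second, except with probability exponentially small in $n$. Second \cite{M}, if $F$ is a function of $m$ independent variables, and changing one of them changes $F$ by at most $a$, then
\begin{equation}\label{eq:mcd}
\PP\big(\pm(F-\E F)\ge t\big)\le\exp\big(-2t^2/(ma^2)\big)\qquad\text{for }t>0.
\end{equation}

\bigskip
\noindent\textbf{Organization.} Section \ref{sec:chain} constructs paths through random points near a given shortest path. Section \ref{sec:model} treats the half-space problem and defines $\beta_d$. Theorems \ref{thm:main}, \ref{thm:radius} and \ref{thm:lip} are proved in Sections \ref{sec:main}, \ref{sec:radius} and \ref{sec:lip}, respectively.

\section{Approximation of shortest paths}\label{sec:chain}

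The following estimate gives the correct order of the error. We state it for several arcs at once, because it will also serve to repair paths. In this section all constants depend only on $\Omega$.

\begin{prop}\label{prop:chain}
There is $C_1>0$ with the following property. Let $n\ge2$ and $\mu,k,\sigma,\Lambda>0$. Put
\[
\rho=k\sigma^2+(\mu\sigma)^{-\frac1{d-1}},\qquad B_n=(4\log n)^{\frac1{d-1}},
\]
and assume $C_1B_n\rho\le\sigma\le1/C_1$. Let $\Gamma$ be a path in $\ol\Omega$ whose length exceeds the intrinsic distance between its endpoints by at most $\sigma$. Consider nonoverlapping subarcs of $\Gamma$ of total length at most $\Lambda$, each of which is a shortest path of length at least $\sigma$ and curvature at most $k$. Let $\cQ$ be a Poisson process on $\Omega$ of intensity at least $\mu$. Then, except with probability at most
\begin{equation}\label{eq:fail}
\frac{\Lambda}{\sigma n^4}+C_1\exp\Big(-\frac{\Lambda}{\sigma B_n^4}\Big),
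\end{equation}
these arcs can be replaced by paths through $\cQ$, with the same endpoints and with edges of length at most $3\sigma$, so that the total length increases by at most $C_1\Lambda\rho^2/\sigma^2$.
\end{prop}

In every application $\Lambda$ is fixed and $1/n\le\sigma=O(\ell)$, so \eqref{eq:fail} is summable in $n$. We first collect some classical facts on shortest paths (cf. \cite{ABB,Ca}), with short proofs.

\begin{lemma}\label{lem:geo}
{\rm(i)} For $\xi,\xi'\in\ol\Omega$ we have $d_\Omega(\xi,\xi')\le|\xi-\xi'|+C|\xi-\xi'|^3$.

{\rm(ii)} There is $\bar\kappa>0$ such that every shortest path $\gamma$ in $\ol\Omega$ is $C^{1,1}$ and satisfies $\ddot\gamma=-\kappa Db(\gamma)$ a.e., where $\kappa=|\ddot\gamma|\le\bar\kappa$. Moreover, $\kappa=0$ where $\gamma\in\Omega$, and $\kappa=K(\gamma,\dot\gamma)$ a.e. where $\gamma\in\pl\Omega$.

{\rm(iii)} If $K(\gamma,\dot\gamma)>0$ on an interval $J$, then $\{s\in J\mid\gamma(s)\in\pl\Omega\}$ is an interval, possibly empty or a single point.
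\end{lemma}

\begin{proof}
(i) Since $d_\Omega$ is bounded, we may assume that $t=|\xi-\xi'|$ is small and that the segment $\alpha(s)=\xi+s(\xi'-\xi)/t$ meets $\pl\Omega$. We have $b(\alpha(s))\ge-Cs(t-s)$. Hence, for a large constant $C'$ and small $t$, the curve $\eta(s)=\alpha(s)+C's(t-s)Db(\xi)$ lies in $\ol\Omega$. Its length is at most $\frac12\int_0^t(1+|\dot\eta|^2)\,ds=t+(C')^2t^3/6$.

(ii) By (i), $|\gamma(s+h)-\gamma(s-h)|\ge2h-Ch^3$. For small $h$ the parallelogram law gives
\[
|\gamma(s+h)+\gamma(s-h)-2\gamma(s)|^2\le4h^2-(2h-Ch^3)^2\le Ch^4,
\]
so $|\ddot\gamma|\le\bar\kappa$. Clearly $\gamma$ is straight where it lies in $\Omega$. Let $V$ be a bounded $C^1$ vector field with $V\cdot Db\ge0$ on $\pl\Omega$, and let $\chi\ge0$ be a test function. The forward flow of $V$ preserves $\ol\Omega$. Moving $\gamma(s)$ along this flow for time $\ep\chi(s)$ and letting $\ep\downarrow0$ gives $\int\chi\,\ddot\gamma\cdot V(\gamma)\le0$. The choices $V=Db$ and $V=\pm(v-(v\cdot Db)Db)$, with $v\in\R^d$, yield $\ddot\gamma=-\kappa Db(\gamma)$. Finally, $0=(b\circ\gamma)''=K(\gamma,\dot\gamma)-\kappa$ a.e. on $\{b\circ\gamma=0\}$.

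(iii) On a subinterval of $J$ where $\gamma\in\Omega$, the positive function $b\circ\gamma$ is convex. It therefore cannot vanish at both ends.
\end{proof}

Let $\gamma:[0,\lambda]\to\ol\Omega$ be a shortest path, let $P:[0,\lambda]\to\R^d$ be a Lipschitz curve with the same endpoints, and put $u=P-\gamma$. Integration by parts gives
\begin{equation}\label{eq:excess}
\len(P)-\lambda\le\int_0^\lambda\frac{|\dot P|^2-1}{2}\,ds=\int_0^\lambda\Big(\frac12|\dot u|^2+\kappa\,Db(\gamma)\cdot u\Big)\,ds.
\end{equation}

\begin{proof}[Proof of Proposition {\rm\ref{prop:chain}}]
\emph{Step 1. The vertices.} Let $\gamma:[0,\lambda]\to\ol\Omega$ be one of the arcs. Put $m=\lfloor\lambda/\sigma\rfloor+1\ge2$ and $\sigma'=\lambda/m\in[\sigma/2,\sigma]$, and call $s_j=j\sigma'$, $0<j<m$, the marks. Let $\nu_j=Db(\gamma(s_j))$ if $\gamma(s_j)$ is within $\ep_0$ of $\pl\Omega$, and let $\nu_j$ be any unit vector otherwise. If $\nu$ is a convex combination of vectors $\nu_j$ with $|t-s_j|\le2\sigma$, then
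\begin{equation}\label{eq:cone}
\gamma(t)+v\in\ol\Omega\qquad\text{whenever }|v-R\nu|\le R/2\text{ and }0\le R\le\sigma/2 .
\end{equation}
This is clear if $\gamma(t)$ is at distance at least $\ep_0/2$ from $\pl\Omega$. Otherwise $Db\cdot v\ge(\frac12-C\sigma)R\ge0$ on the segment from $\gamma(t)$ to $\gamma(t)+v$.

For $R\le\sigma/2$, the tube
\[
U_j(R)=\{\gamma(t)+v\mid |t-s_j|\le\sigma'/4,\ |v-R\nu_j|\le R/4\}
\]
thus lies in $\ol\Omega\cap B(\gamma(s_j),\sigma)$. Its volume is at least $c\sigma R^{d-1}$, since its core has a chord of length at least $c\sigma$. Fix $C_2\ge5$ with $cC_2^{d-1}\ge1$, and take $C_1\ge4C_2$. For an integer $1\le i\le\lceil B_n\rceil$, the tube $U_j(iC_2\rho)$ misses $\cQ$ with probability at most $\exp(-i^{d-1})$. Let $Z_j$ be the least such $i$ for which it meets $\cQ$. If there is none, we say that the mark fails and put $Z_j=\lceil B_n\rceil$. A mark fails with probability at most $n^{-4}$, and $\E Z_j^2\le C$.

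\smallskip
\emph{Step 2. The edges.} Suppose that no mark fails. Put $R_j=C_2\rho Z_j$ and choose $\gamma(t_j)+v_j\in\cQ\cap U_j(R_j)$, with $t_j,v_j$ as in the definition of the tube. Set $t_0=0$, $t_m=\lambda$, $R_0=R_m=0$ and $v_0=v_m=0$. Let $P$ be the piecewise affine curve with $P(t_j)=\gamma(t_j)+v_j$, and let $u=P-\gamma$. The edges of $P$ have length at most $3\sigma$, and $\sigma/4\le t_{j+1}-t_j\le3\sigma/2$. For $t=(1-\theta)t_j+\theta t_{j+1}$ and $R=(1-\theta)R_j+\theta R_{j+1}$, with $\theta\in[0,1]$,
\[
|u(t)-(1-\theta)v_j-\theta v_{j+1}|\le\tfrac98k\sigma^2\theta(1-\theta)\le R/4,
\]
because at least one of $R_j,R_{j+1}$ is at least $5k\sigma^2$. By \eqref{eq:cone}, $P(t)\in\ol\Omega$. On the same interval, $|u|+\sigma|\dot u|+k\sigma^2\le C(R_j+R_{j+1})$. Hence \eqref{eq:excess} gives
\[
\len(P)-\lambda\le \frac{C\rho^2}{\sigma}\sum_jZ_j^2 .
\]

\smallskip
\emph{Step 3. Summation.} All the arcs together have at most $\Lambda/\sigma$ marks, separated by at least $\sigma/2$ along $\Gamma$. By Lemma \ref{lem:geo}(i) and the assumption on $\Gamma$, two marked points within Euclidean distance $2\sigma$ are within distance $C\sigma$ along $\Gamma$. The variables $Z_j$ can therefore be split into at most $C$ families, each consisting of independent variables. Since $Z_j^2\le4B_n^2$, applying \eqref{eq:mcd} to each family gives $\sum Z_j^2\le C\Lambda/\sigma$ except with probability $C\exp(-\Lambda/(\sigma B_n^4))$.
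\end{proof}

\section{A variational problem in a half-space}\label{sec:model}

Write points of $\R^d$ as $(t,w,z)\in\R\times\R^{d-2}\times\R$, where $w$ is absent if $d=2$. Let $\cP$ be a Poisson process of intensity one on $\R^d$. For a curve $\phi(t)=(w(t),z(t))$, define the action
\[
\cE(\phi)=\int\Big(\frac12|\dot\phi|^2+z\Big)\,dt .
\]
By a \emph{parabola} we mean a solution of $\ddot w=0$, $\ddot z=1$. This is how a straight line looks when heights are measured from an obstacle of unit curvature. Since $\cE$ is convex, a parabola minimizes $\cE$ among all curves with the same endpoints.

A continuous curve on $[0,T]$ is \emph{admissible} if $z\ge0$ and it consists of finitely many parabolas. The points $(t,\phi(t))$, $0<t<T$, where two pieces meet are its \emph{breaks}. Two elementary properties will be used.
\begin{itemize}
\item[(a)] A parabola of duration $t$ with $z\ge0$ has action at least $t^3/24$.
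\item[(b)] Two points $(w_0,z_0)$, $(w_1,z_1)$ with $z_0,z_1\ge0$ can be joined in any time $\lambda\in[1,3]$ by an admissible curve with one break and action at most $C(1+|w_1-w_0|^2+z_0^2+z_1^2)$.
\end{itemize}
For (a), minimize $\frac12\int\dot z^2$ over the initial slope. For (b), add $\frac12\min(t,\lambda-t)^2$ to the last component of the affine interpolation.

Let $N(\phi)$ be the number of intervals $[j,j+1)$, $j\in\Z$, during which $\phi$ has a break outside $\cP$. For $M\ge1$ and a positive integer $T$, set
\[
A_M(T)=\inf\{\cE(\phi)+MN(\phi)\mid\phi\text{ admissible on }[0,T],\ \phi(0)=\phi(T)=0\}.
\]
By a small perturbation, the breaks outside $\cP$ may be taken rational. So $A_M(T)$ is measurable, and almost minimizers can be chosen measurably. By (b), $A_M(T)\le CMT$. Concatenation creates at most one new break, so $\E A_M(T)+M$ is subadditive in $T$. We may thus define
\begin{equation}\label{eq:beta}
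\beta_{d,M}=\lim_{T\to\infty}\frac{\E A_M(T)}{T},\qquad\beta_d=\sup_{M\ge1}\beta_{d,M}.
\end{equation}

\begin{lemma}\label{lem:beta}
We have $0<\beta_d<\infty$.
\end{lemma}

\begin{proof}
Let $T=2m+1$. For $0<j<m$, choose the point of $\cP$ with $t\in[2j,2j+1]$ and $z\ge2$ for which $|(w,z)|$ is least. This least value has a finite second moment. A parabola joining two consecutive points has duration in $[1,3]$, so it drops at most $9/8$ below its chord and stays in $\{z\ge0\}$. Using (b) at both ends, we obtain $\E A_M(T)\le CT+2M$. Hence $\beta_d<\infty$.

Now let $\ep>0$ be small, and suppose that a competitor satisfies $\cE(\phi)+N(\phi)\le\ep T$. At least $T/2$ of the intervals $[j,j+1)$ carry action at most $4\ep$ and have all their breaks in $\cP$. On each of them $\phi$ oscillates by at most $1$ and, by (a), has at least $c\ep^{-1/3}$ breaks. Let $m_j\in\Z^{d-1}$ be the integer part of $\phi(j)$. Then $m_0=0$ and $\sum_j|m_{j+1}-m_j|\le CT$, so there are at most $e^{CT}$ possible sequences $(m_j)$. For each sequence, the set
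\[
\bigcup_{0\le j<T}[j,j+1)\times\big(m_j+[-2,2]^{d-1}\big)
\]
has volume $4^{d-1}T$. It contains at least $c\ep^{-1/3}T/2$ points of $\cP$ with probability at most $\exp(CT-c\ep^{-1/3}T/2)$. Thus $\PP(A_1(T)<\ep T)\to0$ for small $\ep$, and $\beta_d>0$.
\end{proof}

Freeing the endpoints does not lower the constant.

\begin{lemma}\label{lem:free}
Let $0<\beta'<\beta_d$. There is $c'>0$ such that, for every large integer $T$, the following holds with probability at least $1-e^{-c'T}$. Every admissible curve $\phi$ on $[0,T]$ with $|w(0)|\le T$ and all breaks in $\cP$ satisfies $\cE(\phi)>\beta'T$.
\end{lemma}

\begin{proof}
Fix $M$ with $\beta_{d,M}>\beta'$, and suppose that such a curve has $\cE(\phi)\le\beta'T$. Then $|w|\le CT$ on $[0,T]$. Since $\int z\le\beta'T$, there are times $t_1,t_2$ with $t_1,T-t_2\in[T^{2/3},2T^{2/3}]$ and $z(t_i)\le\beta'T^{1/3}$. Let $w_i\in\Z^{d-2}$ be the integer part of $w(t_i)$.

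Divide $[0,t_1]$ into intervals with lengths in $[1,2]$. Using (b), replace $\phi$ there by a curve that is at $(w_1,0)$ at the start of each interval and ends at $\phi(t_1)$. Treat $[t_2,T]$ symmetrically. We obtain an admissible curve from $(w_1,0)$ to $(w_2,0)$ with $\cE+MN\le\beta'T+CMT^{2/3}$.

For fixed $w_1,w_2$, the shear
\[
(t,w,z)\mapsto\big(t,\,w-w_1-t(w_2-w_1)/T,\,z\big)
\]
preserves admissibility and the law of $\cP$. It lowers the action of such a curve by $|w_2-w_1|^2/(2T)$. The probability in question is therefore at least
\[
1-CT^{2d}\,\PP\big(A_M(T)\le\beta'T+CMT^{2/3}\big).
\]
Changing $\cP$ in one slab $[j,j+1)\times\R^{d-1}$ changes $A_M(T)$ by at most $M$. We conclude by \eqref{eq:mcd} and \eqref{eq:beta}.
\end{proof}

\section{Asymptotics of the path length}\label{sec:main}

We now prove the two inequalities in Theorem \ref{thm:main}. Both use the scaling relation
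\begin{equation}\label{eq:scale}
\mu k^{d-1}h^{2d-1}=1\quad\Longrightarrow\quad k^2h^2=k^p\mu^{-q}.
\end{equation}

\begin{lemma}\label{lem:upper}
Let $\gamma\in\cG$ and $\delta\in(0,\frac1{10})$. There is $R>0$ such that, almost surely, for all large $n$,
\[
L_n(R\ell)\le L+\big(\beta_dI(\gamma)+C\delta\big)\ell^2 .
\]
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, we may discard events whose probabilities are summable in $n$. In particular, we may assume that $\cX_n$ contains independent Poisson processes $\cQ_0,\cQ_1,\cQ_2$ of intensities $(1-3\delta)nf$, $\delta nf$ and $\delta nf$. Put $\mu=\delta n\min f$.

\smallskip
\emph{Step 1. Arcs of small curvature.} Choose $\kappa_0>0$ with $\kappa_0^p(\delta\min f)^{-q}\le\delta$. Cover the compact set $\{s\mid\gamma(s)\in\pl\Omega,\ K(\gamma,\dot\gamma)\ge\kappa_0\}$ by finitely many closed intervals on which $K(\gamma,\dot\gamma)>0$. By Lemma \ref{lem:geo}, $[0,L]$ splits into finitely many nondegenerate intervals of two types. On a \emph{curved} interval, including its endpoints, $\gamma$ lies in $\pl\Omega$, is $C^2$, and has $\kappa=K(\gamma,\dot\gamma)>0$. On the other intervals, $\kappa\le\kappa_0$ a.e.

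Apply Proposition \ref{prop:chain} to the latter, with $k=\kappa_0$ and $\sigma=(\mu\kappa_0^{d-1})^{-1/(2d-1)}$. Then $\rho^2/\sigma^2=4\kappa_0^p\mu^{-q}$. These arcs are thus replaced by paths through $\cQ_1$ with edges $O(\ell)$, at a cost of at most $C\delta\ell^2$.

\smallskip
\emph{Step 2. A model curve.} Put $M=\delta^{-5}$. By \eqref{eq:beta}, there are an integer $T\ge M$ and a competitor $\phi=\phi(\cP)$ for $A_M(T)$ such that $F=\cE(\phi)+MN(\phi)$ satisfies
\[
\E F<(\beta_d+\delta)T .
\]
We may assume that $|\dot\phi|\le H$ for a deterministic $H$. Indeed, the probability that this fails tends to zero as $H\to\infty$, and on that event we can substitute a fixed competitor. Then $F$ is bounded, and the graph of $\phi$ lies in
\[
S=\{(t,w,z)\mid 0\le t\le T,\ z\ge0,\ |(w,z)|\le H\min(t,T-t)\}.
\]

\smallskip
\emph{Step 3. The curved intervals.} Divide each curved interval into blocks $[s_i,s_{i+1}]$, starting from its left end, as follows. Given $s_i$, put $a_i=\gamma(s_i)$, $\kappa_i=\kappa(s_i)$ and $k_i=(1+\delta T^{-2})\kappa_i$. Define $h_i$ by
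\[
(1-4\delta)nf(a_i)\,k_i^{d-1}h_i^{2d-1}=1,
\]
and let $s_{i+1}$ be the first later time with $|\gamma(s_{i+1})-a_i|=Th_i$. We have $c\ell\le h_i=O(\ell)$. At the right end there remains a piece of length $O(\ell)$, which we leave unchanged.

Take orthonormal coordinates centered at $a_i$, with the first axis along the chord $[a_i,a_{i+1}]$ and the last basis vector equal to $Db(a_i)+O(\ell)$. In these coordinates let
\[
\Psi_i(t,w,z)=\Big(h_it,\ k_ih_i^2w,\ k_ih_i^2\big(z+\tfrac12t(T-t)\big)\Big).
\]
This map has Jacobian $k_i^{d-1}h_i^{2d-1}$ and sends graphs of parabolas to segments. The function $g(t)=b(\Psi_i(t,0,0))$ vanishes at $0$ and $T$, and $g''=h_i^2(\kappa_i-k_i+o(1))$. Hence $g(t)\ge c'\ell^2t(T-t)$ with $c'>0$ independent of $n$. On $S$,
\[
b(\Psi_i(t,w,z))=g(t)+k_ih_i^2z+O(\ell^3)|(w,z)|\ge0
\]
for large $n$, that is, $\Psi_i(S)\subset\ol\Omega$.

Seen from either end of the chord, $\Psi_i(S)$ lies within an angle $O(\ell)$ of the chord. So consecutive sets $\Psi_i(S)$ meet only at their common endpoint, and nonconsecutive ones are disjoint by Lemma \ref{lem:geo}(i). The process $\Psi_i^{-1}(\cQ_0)$ has intensity at least one on $S$. Thinning it, and adding auxiliary points outside $S$, we obtain independent copies $\cP_i$ of $\cP$, independent of $\cQ_1,\cQ_2$, with $\Psi_i(\cP_i\cap S)\subset\cQ_0$. Let $\phi_i,F_i$ be the corresponding copies of $\phi,F$.

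Replace $\gamma|_{[s_i,s_{i+1}]}$ by the polygonal path $t\mapsto\Psi_i(t,\phi_i(t))$. Since $\int_0^T\dot z\,(T/2-t)\,dt=\int_0^Tz\,dt$, its length is at most
\[
Th_i+\frac{k_i^2h_i^3}{2}\int_0^T\Big(|\dot w|^2+\big(\dot z+\tfrac T2-t\big)^2\Big)dt=Th_i+k_i^2h_i^3\Big(\cE(\phi_i)+\frac{T^3}{24}\Big).
\]
The chord--arc expansion for a $C^2$ curve gives $s_{i+1}-s_i=Th_i+\kappa_i^2T^3h_i^3/24+o(\ell^3)$. The length therefore increases by at most $k_i^2h_i^3(F_i+\delta T)$.

There are $O(1/\ell)$ blocks, and $T\sum h_i\le L$. By \eqref{eq:scale} and convergence of Riemann sums, $T\sum k_i^2h_i^3\le(I(\gamma)+C\delta)\ell^2$ for large $n$. By \eqref{eq:mcd}, outside an event of summable probability,
\begin{equation}\label{eq:lln}
\sum_ik_i^2h_i^3F_i\le(\beta_dI(\gamma)+C\delta)\ell^2,\qquad\sum_ih_iF_i\le C .
\end{equation}
We have built a path $\Gamma$ in $\ol\Omega$ from $x$ to $y$ with
\begin{equation}\label{eq:Gamma}
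\len(\Gamma)\le L+(\beta_dI(\gamma)+C\delta)\ell^2 .
\end{equation}

\smallskip
\emph{Step 4. Removing the vertices that are not samples.} Call the following closed subarcs of $\Gamma$ bad:
\begin{itemize}
\item in the $i$-th block, the arcs corresponding to $[0,1]$, to $[T-1,T]$, and to the $N(\phi_i)$ penalized unit intervals;
\item the pieces left unchanged in Step 3, and the parts of $\Gamma$ within arc length $\ell$ of the ends of the curved intervals.
\end{itemize}
Take the union of the bad arcs and of all edges meeting them, and call its components, in the parameter interval, the gaps. Each gap has length at least $c\ell$. The endpoints of the gaps, and all vertices outside them, lie in $\cQ_0\cup\cQ_1\cup\{x,y\}$.

At most two edges stick out of each bad unit interval. By (a) and H\"older's inequality, the gaps occupy in the $i$-th block a set of times $t$ of measure at most
\[
N(\phi_i)+2+\big(2N(\phi_i)+4\big)^{2/3}\big(24\,\cE(\phi_i)\big)^{1/3}\le CM^{-2/3}(F_i+2M).
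\]
The speed of $t\mapsto\Psi_i(t,\phi_i(t))$ is at most $2h_i$. By \eqref{eq:lln} and $M\le T$, the total length of the gaps is at most $CM^{-2/3}+O(\ell)\le C\delta^3$.

Replace each gap by a shortest path with the same endpoints. By \eqref{eq:Gamma}, this shortens $\Gamma$ by at most $C\ell^2$ in total. Each new arc thus has length at least $\sigma:=c\ell/2$. The new path is independent of $\cQ_2$. We apply Proposition \ref{prop:chain} to it conditionally, with $\cQ=\cQ_2$, $k=\bar\kappa$ and $\Lambda=C\delta^3$. Here $\rho/\sigma\le C\ell/\delta$, so the cost is at most $C\delta\ell^2$. The result is a path through $\cX_n$ of the required length, and all its edges are $O(\ell)$ with a deterministic constant.
\end{proof}

\begin{lemma}\label{lem:lower}
Almost surely, the following holds. For $n$ in any subsequence, let $P_n$ be paths through $\cX_n$ from $x$ to $y$, parametrized on $[0,L]$ with constant speed. Suppose that $\len(P_n)=L+O(\ell^2)$ and $P_n\to\gamma$ uniformly. Then $\gamma\in\cG$ and
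\[
\liminf_{n\to\infty}\ell^{-2}\big(\len(P_n)-L\big)\ge\beta_dI(\gamma).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. The almost sure event.} Fix positive rationals $\delta$, $\kappa_0$ and $\beta'<\beta_d$, with $\delta$ small, and put $\tau=\ell^{3/4}$. Take an $\ell^2$-net of the unit tangent bundle of $\pl\Omega$, with cardinality polynomial in $n$. For each pair $(a,e)$ in the net with $K(a,e)\ge\kappa_0$, define $k,h,T$ by
\[
k=(1-\delta)K(a,e),\qquad(1+2\delta)nf(a)\,k^{d-1}h^{2d-1}=1,\qquad T=\lfloor(1-\delta)\tau/h\rfloor .
\]
Then $h$ is of order $\ell$, and $T$ is of order $\ell^{-1/4}$. Let $\Pi$ be the orthogonal projection onto $\{e,Db(a)\}^\perp\simeq\R^{d-2}$, and set
\[
\Phi(\xi)=\Big(\frac{(\xi-a)\cdot e}{h}-1,\ \frac{\Pi(\xi-a)}{kh^2},\ \frac{b(\xi)}{kh^2}+\delta\Big).
\]
On $B(a,3\tau)$ this map is injective, with Jacobian $(1+2\delta+o(1))nf(a)$. It sends a Poisson process of intensity $(1+\delta)nf$ to one of intensity at most one, which can be completed to a copy of $\cP$. By Lemma \ref{lem:free}, a union bound and the Borel--Cantelli lemma, almost surely, for all large $n$ and all such pairs $(a,e)$,
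\begin{equation}\label{eq:good}
\begin{gathered}
\cE(\phi)>\beta'T\quad\text{for every admissible $\phi$ on $[0,T]$ with $|w(0)|\le T$}\\
\text{whose breaks lie in }\Phi\big(\cX_n\cap B(a,3\tau)\big).
\end{gathered}
\end{equation}
We intersect these events over all choices of $\delta,\kappa_0,\beta'$. The rest of the proof is deterministic.

\smallskip
\emph{Step 2. Localization.} The limit $\gamma$ is $1$-Lipschitz and joins $x$ to $y$, so $\gamma\in\cG$. Let $G$ be the interior in $\R$ of $\{s\mid\gamma(s)\in\pl\Omega,\ K(\gamma,\dot\gamma)>0\}$. By Lemma \ref{lem:geo}(iii), passing to the interior removes only countably many points. Hence $\ddot\gamma=0$ a.e. outside $G$.

Let $J\subset G$ be a compact interval with $0<|J|\le\delta$. Let $\gamma_n:[0,\lambda_n]\to\ol\Omega$ be a shortest path joining the ends of $P_n|_J$, with curvature $\kappa_n$, and put $\Delta_n(J)=\len(P_n|_J)-\lambda_n$. Note that $\lambda_n\to|J|$. By the triangle inequality, the sum of $\Delta_n(J)$ over disjoint intervals is at most $\len(P_n)-L$. It thus suffices to prove
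\begin{equation}\label{eq:local}
\liminf_{n\to\infty}\ell^{-2}\Delta_n(J)\ge(\beta'-C\delta)\int_J|\ddot\gamma|^pf(\gamma)^{-q}\,ds .
\end{equation}
Indeed, we may then exhaust $G$ by finite disjoint unions of such intervals, and let $\delta\to0$ and $\beta'\to\beta_d$.

Let $P$ be $P_n|_J$ parametrized on $[0,\lambda_n]$ with constant speed, and put $u=P-\gamma_n$. The middle term of \eqref{eq:excess} equals $\Delta_n(J)+\Delta_n(J)^2/(2\lambda_n)$. Since $\kappa_nb(\gamma_n)=0$, we have
\[
\kappa_nDb(\gamma_n)\cdot u\ge\kappa_nb(P)-C|u|^2 .
\]
Also $\int|u|^2\le4\delta^2\int|\dot u|^2$ for large $n$. Consequently,
\begin{equation}\label{eq:W}
\int_0^{\lambda_n}W\,ds\le(1+C\delta)\Delta_n(J),\qquad W:=\frac12|\dot u|^2+\kappa_nb(P)+\frac{|u|^2}{\delta},
\end{equation}
and all three terms of $W$ are nonnegative.

In particular $\|u\|_\infty=O(\ell)$. So, up to an affine change of parameter, $\gamma_n\to\gamma|_J$ uniformly, and in $C^1$ by Lemma \ref{lem:geo}(ii). Choose $\kappa_0$ with $K(\gamma,\dot\gamma)\ge3\kappa_0$ on $J$. For large $n$ we have $K(\gamma_n,\dot\gamma_n)\ge2\kappa_0$, and $\gamma_n$ touches $\pl\Omega$ along an interval $J_n$. On the at most two remaining intervals, $(b\circ\gamma_n)''\ge2\kappa_0$ and $b\circ\gamma_n=o(1)$, so their lengths are $o(1)$.

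We claim that, for large $n$, every interval $J_0=[s_0,s_0+\tau]\subset J_n$ satisfies
\begin{equation}\label{eq:block}
\int_{J_0}W\,ds\ge(\beta'-C\delta)\,\kappa_n(s_0)^pf(\gamma_n(s_0))^{-q}\,\ell^2\tau .
\end{equation}
Summing \eqref{eq:block} over consecutive intervals and using \eqref{eq:W} gives \eqref{eq:local}. In proving \eqref{eq:block} we may assume $\int_{J_0}W\le C\ell^2\tau$.

\smallskip
\emph{Step 3. Rescaling.} Let $a^*$ be the point of $\pl\Omega$ nearest to $P(s_0)$. Both $P(s_0)$ and $\gamma_n(s_0)$ are within $O(\ell)$ of $a^*$. Hence the projection of $\dot\gamma_n(s_0)$ onto the tangent plane at $a^*$ has length $1-O(\ell^2)$. Let $e^*$ be its direction, and take $(a,e)$ in the net within $\ell^2$ of $(a^*,e^*)$. On $J_0$ we have $K(a,e)=\kappa_n+o(1)$, so $K(a,e)\ge\kappa_0$ and $k\le\kappa_n$.

Let $\pi$ be the orthogonal projection onto $Db(a)^\perp$. Since $\pi\ddot\gamma_n=-\kappa_n\pi Db(\gamma_n)=O(\tau)$ on $J_0$, we have there
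\begin{equation}\label{eq:chart}
\pi(P(s_0)-a)=O(\ell^2),\qquad\pi\dot\gamma_n=e+O(\tau^2),\qquad\dot\gamma_n=e+O(\tau).
\end{equation}
Moreover, $P(J_0)\subset B(a,3\tau)$. Put $\Theta=\tau/h$ and write
\[
\Phi(P(s_0+h\theta))=(t(\theta),\psi(\theta))\qquad\text{for }0\le\theta\le\Theta .
\]
As $Db(\gamma_n)\cdot\dot\gamma_n=0$ on $J_0$,
\[
kh\,\psi'=\Big(\Pi\dot u+\Pi\dot\gamma_n,\ Db(P)\cdot\dot u+\big(Db(P)-Db(\gamma_n)\big)\cdot\dot\gamma_n\Big).
\]
Thus $kh|\psi'|\le(1+O(\tau))|\dot u|+C|u|+O(\tau^2)$, where $\tau^2=o(\ell)$. By Young's inequality,
\[
\frac12k^2h^2|\psi'|^2\le\frac{1+C\delta}{2}|\dot u|^2+\frac{|u|^2}{\delta}+o(\ell^2).
\]
The height $z_\psi\ge\delta$ of $\psi$ satisfies $k^2h^2z_\psi\le\kappa_nb(P)+\delta k^2h^2$. Integrating, we find
\begin{equation}\label{eq:psi}
k^2h^3\cE(\psi)\le(1+C\delta)\int_{J_0}W\,ds+2\delta k^2h^2\tau .
\end{equation}
In particular $\cE(\psi)=O(\Theta)$.

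\smallskip
\emph{Step 4. Passage to an admissible curve.} Very short edges of $P$ may point in any direction, so we first discard some vertices. Put $\eta=\Theta^{-4}$. By \eqref{eq:chart} and the Cauchy--Schwarz inequality, the mean of $|\dot P-e|$ over any $\theta$-interval of length at least $\eta$ is
\begin{equation}\label{eq:slope}
O\big(\tau+\ell\sqrt{\Theta/\eta}\,\big)=O(\ell^{3/8}).
\end{equation}
Let $\theta_0=0$. As long as $\theta_j\le\Theta-\eta$, let $\theta_{j+1}$ be the first value in $[\theta_j+\eta,\Theta]$ at which $P$ has a vertex, or $\Theta$ if there is none. The process stops at some $\theta_m>\Theta-\eta$. Put $t_j=t(\theta_j)$. Since $t'=\dot P\cdot e$, \eqref{eq:chart} and \eqref{eq:slope} give
\[
t_0=-1+o(1),\qquad t_{j+1}-t_j=(1+o(1))(\theta_{j+1}-\theta_j).
\]
Hence $[0,T]\subset[t_0,t_m]$.

Let $\tilde\psi$ be $\psi$ reparametrized by the piecewise affine change of time $\theta_j\mapsto t_j$. Let $\phi$ be the curve that equals $\tilde\psi$ at each $t_j$ and is a parabola in between. Parabolas minimize the action, so
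\begin{equation}\label{eq:phi}
\cE(\phi)\le\cE(\tilde\psi)\le(1+o(1))\cE(\psi).
\end{equation}

We check that $z_\phi\ge0$ on $[t_j,t_{j+1}]$. On this interval $\int|\dot{\tilde\psi}|^2=O(\Theta)$, and
\[
\int|\dot\phi|^2\le\int|\dot{\tilde\psi}|^2+\frac{(t_{j+1}-t_j)^3}{12}=O(\Theta^3).
\]
Therefore $|\phi-\tilde\psi|=O(\sqrt{\eta\Theta^3})=o(1)$ on the part corresponding to $\theta\le\theta_j+2\eta$. If $\theta_{j+1}>\theta_j+2\eta$, then $P$ is affine for $\theta\in[\theta_j+\eta,\theta_{j+1}]$, and $\dot P=e+o(1)$ there by \eqref{eq:slope}. On that part,
\[
\ddot z_{\tilde\psi}=(1+o(1))\frac{K(P,\dot P)}{k}=\frac{1+o(1)}{1-\delta}\ge1 .
\]
So $z_\phi-z_{\tilde\psi}$ is concave there, is $o(1)$ at the left end, and vanishes at the right end. In all cases $z_\phi\ge z_{\tilde\psi}-o(1)\ge\delta-o(1)>0$.

Thus $\phi|_{[0,T]}$ is admissible, and its breaks lie in $\Phi(\cX_n\cap B(a,3\tau))$. By \eqref{eq:chart} and \eqref{eq:phi}, $|w_\phi(0)|=O(\sqrt\Theta)\le T$. Now \eqref{eq:good}, \eqref{eq:psi} and \eqref{eq:phi} give
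\[
\int_{J_0}W\,ds\ge(\beta'-C\delta)k^2h^2\tau .
\]
By \eqref{eq:scale}, $k^2h^2=k^p\big((1+2\delta)f(a)\big)^{-q}\ell^2$, and \eqref{eq:block} follows.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Apply Lemma \ref{lem:upper} along a minimizing sequence for $I$ and a sequence $\delta\to0$. Since $r_n/\ell\to\infty$, almost surely
\[
\limsup_{n\to\infty}\ell^{-2}(L_n(r_n)-L)\le\beta_d\inf_{\cG}I .
\]
By the Arzel\`a--Ascoli theorem, every subsequence of optimal roadmap paths has a further subsequence converging uniformly to some $\gamma$. Along it, Lemma \ref{lem:lower} gives $\liminf\ell^{-2}(L_n(r_n)-L)\ge\beta_dI(\gamma)$. As $0<\beta_d<\infty$ by Lemma \ref{lem:beta}, the path $\gamma$ minimizes $I$, and the stated limit holds. Finally, $I(\gamma)=0$ exactly when $\gamma$ is the segment $[x,y]$.
\end{proof}

\section{Optimality of the connection radius}\label{sec:radius}

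\begin{proof}[Proof of Theorem {\rm\ref{thm:radius}}]
For the upper bound, apply Proposition \ref{prop:chain} to one path $\gamma\in\cG$, with $\Lambda=L$, $k=\bar\kappa$, $\mu=\frac n2\min f$ and $\sigma=\frac13\min(r_n,\ell)$. Then $\rho/\sigma\le C\sqrt{\ep_n}$. The condition $C_1B_n\rho\le\sigma$ holds for large $n$ if $C_0$ is large, and the Borel--Cantelli lemma applies.

For the lower bound, write $r=r_n$ and $\theta=(nr^d)^{-1/(d-1)}$. Then $\ep_n=\ell^2+\theta^2$ and $r/\theta=(r/\ell)^{(2d-1)/(d-1)}$. Let $\alpha\in(0,1)$ be a small constant, chosen below. For those $n$ with $r>\alpha\theta$, the ratio $\theta/\ell$ is bounded in terms of $\alpha$. The claim then follows from $L_n(r)\ge L_n(\infty)$ and Theorem \ref{thm:main}. Assume therefore that $r\le\alpha\theta$, so that $r\le\ell\le\theta$. We show that the events $L_n(r)\le L+\alpha^2\theta^2$ have summable probabilities.

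On this event take an optimal path. Let $Y_0=x$, and let $Y_{j+1}$ be the first vertex at arc length at least $r$ beyond $Y_j$. These arc lengths are at most $2r$. So, with $m=\lfloor L/(2r)\rfloor-1$, the points $Y_1,\dots,Y_m$ are distinct samples. For $0<j<m$, let $\Delta_j$ be the arc length from $Y_{j-1}$ to $Y_{j+1}$ minus $|Y_{j+1}-Y_{j-1}|$. Treating even and odd $j$ separately and using Lemma \ref{lem:geo}(i), we get
\[
\sum_j\Delta_j\le2\alpha^2\theta^2+Cmr^3\le C\alpha^2\theta^2 .
\]
Let $i_j$ be the least positive integer with $\Delta_j\le(i_j\alpha\theta)^2r$. Then $\sum i_j^2\le Cm$. There are at most $C^m$ such sequences $(i_j)$, and each has $\prod i_j\le C^m$.

Given $Y_{j-1}$, $Y_j$ and $\omega=i_j\alpha\theta$, the point $Y_{j+1}$ lies in a set of volume at most $Cr^d\omega^{d-1}=C(i_j\alpha)^{d-1}/n$. If $\omega\ge\frac12$, we take the ball of radius $2r$ about $Y_j$. Otherwise the vectors $v=Y_j-Y_{j-1}$ and $v'=Y_{j+1}-Y_j$ have lengths in $[3r/4,2r]$ and satisfy $|v|+|v'|-|v+v'|\le\omega^2r$. The angle between them is then at most $C\omega$, which gives the volume bound.

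Summing over the sequences $(i_j)$ and over ordered $m$-tuples of distinct samples, we conclude that
\[
\PP\big(L_n(r)\le L+\alpha^2\theta^2\big)\le nC^m\alpha^{(d-1)(m-1)},
\]
with $C$ independent of $\alpha$. For small $\alpha$ this is at most $n2^{-m}$, which is summable because $m\ge c/\ell$.
\end{proof}

\section{Obstacles with corners}\label{sec:lip}

In this section $\Omega$ is only Lipschitz, and we prove Theorem \ref{thm:lip}.

\subsection{The upper bound}

There are a Lipschitz vector field $V$ with $|V|\le1$ and a constant $c_0\in(0,1)$ such that
\begin{equation}\label{eq:lipcone}
\xi+R(V(\xi)+v)\in\ol\Omega\qquad\text{for }\xi\in\ol\Omega,\ 0\le R\le c_0,\ |v|\le c_0 .
\end{equation}
To see this, let $V=\sum\chi_ie_i$, where $(\chi_i)$ is a partition of unity and $e_i$ is the vertical direction of a Lipschitz chart, or zero for an interior chart. Then apply the translations by $R\chi_i(\xi)(e_i+v)$ one at a time.

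Let $\gamma\in\cG$. By \eqref{eq:lipcone} and minimality,
\[
\int_0^L\dot\gamma\cdot\big(\chi\,(V(\gamma)+v)\big)'\,ds\ge0
\]
for every test function $\chi\ge0$ and every $|v|\le c_0$. The left-hand side thus defines a nonnegative measure, whose mass is finite, as one sees by letting $\chi\uparrow1$ with $\int|\chi'|\le2$. Subtracting the measure for $v=0$, we find that $\ddot\gamma$ is a finite vector measure on $(0,L)$.

Put $\mathfrak m=|\ddot\gamma|+ds$ and $\ep=n^{-1/d}$. Define $0=s_0<\dots<s_m=L$ by taking for $s_{j+1}$ the largest $s\le L$ with $(s-s_j)\,\mathfrak m((s_j,s))\le\ep$. The lengths $\sigma_j=s_{j+1}-s_j$ are at most $\sqrt\ep$. For $j<m-1$ we have $\sigma_j\,\mathfrak m((s_j,s_{j+1}])\ge\ep$, and hence
\begin{equation}\label{eq:steps}
\sum_{j<m-1}\frac1{\sigma_j}\le\frac C\ep,\qquad m\le\frac C\ep .
\end{equation}

For $0<j<m$, let $R_j$ be the least $R\ge3\ep/c_0$ for which some sample $Y_j$ lies within $c_0R/3$ of $\gamma(s_j)+RV(\gamma(s_j))$. By \eqref{eq:lipcone}, $\PP(R_j>R)\le\exp(-cnR^d)$ for $3\ep/c_0\le R\le c_0$. So the event $\mathcal A=\{\max_jR_j\le\sqrt\ep\}$ has probability tending to one, and $\E[R_j^2\mathbf 1_{\mathcal A}]\le C\ep^2$.

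On $\mathcal A$, let $P$ interpolate $x,Y_1,\dots,Y_{m-1},y$ affinely at the times $s_j$. Its edges have length at most $5\sqrt\ep$. Put $u=P-\gamma$ and $R_0=R_m=0$. At $s=s_j+\theta\sigma_j$, the curve $\gamma$ differs from its affine interpolation by at most $\theta(1-\theta)\ep$. Therefore
\[
u(s)=\big((1-\theta)R_j+\theta R_{j+1}\big)\big(V(\gamma(s))+v\big),\qquad|v|\le\tfrac23c_0+C\sqrt\ep,
\]
and $P$ lies in $\ol\Omega$ for large $n$. On the same interval, $|u|+\sigma_j|\dot u|\le C(R_j+R_{j+1})$. Now integrate the inequality
\[
|\dot P|\le1+\dot\gamma\cdot\dot u+\min\big(\tfrac12|\dot u|^2,2|\dot u|\big),
\]
using the linear bound on the last interval and the quadratic bound on the others. Since $\int\dot\gamma\cdot\dot u\,ds\le\int|u|\,d\mathfrak m$, \eqref{eq:steps} gives $\E[(\len(P)-L)\mathbf 1_{\mathcal A}]\le C\ep$. Markov's inequality proves the first assertion of Theorem \ref{thm:lip}.

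\subsection{Optimality of the exponent $1/d$}

Write $\xi=(\xi_1,\xi',\xi_d)\in\R\times\R^{d-2}\times\R$, and consider
\[
\Omega=\{\xi\mid(\xi_1,\xi')\in(-2,2)^{d-1},\ |\xi'|-|\xi_1|<\xi_d<2d\},
\]
with $x=(-1,0,-\frac12)$ and $y=(1,0,-\frac12)$. Put $a=-x/|x|$ and $a'=y/|y|$. Any unit-speed path $P$ in $\ol\Omega$ from $x$ to $y$ meets $\{\xi_1=0\}$ at a point $Q=P(s_*)$, and $Q_d\ge|Q|/\sqrt2$. We have the identity
\[
\len(P)=\sqrt5+\frac{2Q_d}{\sqrt5}+\int_{s<s_*}(1-a\cdot\dot P)\,ds+\int_{s>s_*}(1-a'\cdot\dot P)\,ds .
\]
The last three terms are nonnegative and vanish for the broken line through the origin. Hence $L=\sqrt5$.

Now let $P$ be a path through $\cX_n$, and put $\rho_n=\min(1,|X_1|,\dots,|X_n|)$. If $|Q|\ge\rho_n/2$, the second term is at least $c\rho_n$. Otherwise $P$ has no vertex within arc length $\rho_n/2$ of $Q$. The two integrals then add up to at least $\frac{\rho_n}2(2-|a+a'|)$, and $|a+a'|=4/\sqrt5<2$. In both cases
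\[
L_n(\infty)-L\ge c\rho_n .
\]
Since $\PP(n^{1/d}\rho_n\le t)\le Ct^d$ for $0<t<1$, this completes the proof of Theorem \ref{thm:lip}. \qed

\end{document}
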